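\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RT}{{\R\times\T}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\les}{\lesssim}
\newcommand{\gts}{\gtrsim}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bN}{\bar N}
\newcommand{\bK}{\bar K}
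\newcommand{\ulo}{u_{\mathrm{lo}}}
\newcommand{\uhi}{u_{\mathrm{hi}}}
\newcommand{\Case}[2]{\par\smallskip\noindent #1 \underline{#2}:}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[GWP and polynomial growth for ZK on a cylinder]
{Global well-posedness of the Zakharov--Kuznetsov equation in
$H^s(\R\times\T)$ for $s>\frac{3}{10}$ and growth of higher Sobolev norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study real-valued solutions of the Zakharov--Kuznetsov equation on the
cylinder. Combining a trilinear estimate of Loomis--Whitney type with
frequency-dependent time localization and the $I$-method, we prove:
\begin{itemize}
\item The equation is globally well-posed in $H^s(\RT)$, with unconditional
uniqueness, for all $s>\frac3{10}$. The previous thresholds were
$\frac{11}{13}$ for the global theory and $\frac34$ for the local theory.
\item For every real $s>1$, the $H^s(\RT)$-norm grows at most like
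$|t|^{(s-1)+}$. The previous exponent was $4(s-1)+$, for even integers $s$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{CP}\tag{CP}
\partial_tu+\partial_x\Delta u+\partial_x(u^2)=0,\qquad u(0)=u_0\in H^s(\RT),
\end{equation}
for the Zakharov--Kuznetsov equation (ZK), with real-valued $u=u(t,x,y)$. The
sign of the nonlinearity can be changed by passing to $-u$. The equation comes
from plasma physics \cite{ZK}, and its smooth solutions conserve the mass and
the energy,
\[
\int_\RT u^2\qquad\text{and}\qquad\int_\RT|\nabla u|^2-\tfrac23u^3 .
\]

On $\R^2$, Kinoshita \cite{Kin} proved local well-posedness for $s>-\frac14$,
and hence global well-posedness in $L^2$. On the cylinder, the local theory
began with the range $s>\frac32$ of Linares, Pastor, and Saut \cite{LPS}.
Molinet and Pilod \cite{MP} reached $s\ge1$, where the solutions are global.
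Osawa \cite{Os} then obtained local solutions for $s>\frac9{10}$, and Osawa and
Takaoka \cite{OT} extended them globally for $s>\frac{29}{31}$. Cao-Labora
\cite{CL} proved local well-posedness for $s>\frac34$, and for $s>\frac12$ under
a condition on the small $x$-frequencies of the data. He also showed that below
these thresholds the respective flow maps are not $C^2$, which rules out Picard
iteration. The best global result known to us is due to Nowicki-Koth
\cite[Theorem 1.1]{NK}, who reached $s>\frac{11}{13}$ by the $I$-method of
Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT}.

We lower both the local and the global threshold to $\frac3{10}$. By a
\emph{solution} on an interval $I$ we mean a real-valued $u\in C(I,L^2)$ that
satisfies the equation in the sense of distributions.

\begin{theorem}\label{thm:GWP}
Let $s>\frac3{10}$. For every real-valued $u_0\in H^s(\RT)$, the problem
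\eqref{CP} has a solution $u\in C(\R,H^s)$. On each interval $I\ni0$, it is the
only solution in $C(I,H^s)$. For every $T>0$, the map $u_0\mapsto u$ is
continuous from $H^s$ to $C([-T,T],H^s)$. If $s<1$, then
\begin{equation}\label{eq:lowgrowth}
\sup_{|t|\le T}\norm{u(t)}_{H^s}\les(1+T)^{\frac{s(1-s)}{\gamma}+},\qquad
\gamma=\max\Big\{s-\frac3{10},\ \frac{3s-1}2\Big\},
\end{equation}
uniformly for $u_0$ in bounded subsets of $H^s$.
\end{theorem}

For $s>\frac34$, uniqueness identifies $u$ with the solution obtained by
contraction in \cite{CL}. It therefore lies in the Bourgain space
$X^T_{s,\frac12+}$ for every $T$ and depends smoothly on $u_0$. Thus these
conclusions of \cite[Theorem 1.1]{NK} extend to $s>\frac34$, which is optimal
for a smooth flow up to the endpoint. For $\frac{11}{13}<s<1$, the exponent in
\eqref{eq:lowgrowth} is $\frac{2s(1-s)}{3s-1}+$, smaller than the exponent
$\frac{4(1-s^2)}{13s-11}+$ of \cite{NK}. We do not claim that $\frac3{10}$ is
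optimal, and we do not treat the higher-order nonlinearities considered in
\cite{NK}.

Our second result concerns regularities above the energy space. Following
Bourgain \cite{Bou} and Staffilani \cite{Sta}, polynomial bounds for ZK were
proved on $\R^2$ by C\^ote and Valet \cite{CV}. On $\RT$,
\cite[Theorem 1.3]{NK} gives every exponent larger than $4(s-1)$ when $s$ is an
even integer.

\begin{theorem}\label{thm:growth}
Let $s>1$ and $\alpha>s-1$. There is a constant
$C=C(s,\alpha,\norm{u_0}_{H^1})$ such that the solution of \eqref{CP} satisfies
\[
\norm{u(t)}_{H^s}\le2\norm{u_0}_{H^s}+C(1+|t|)^\alpha\qquad\text{for all }t\in\R .
\]
\end{theorem}

The obstruction found in \cite{CL} is the interaction of the frequencies
$(0,2k)$ and $(\pm k,-k)$. At frequency $N$, it becomes perturbative on time
intervals of length $N^{-\theta}$ as soon as $s>\frac34(1-\theta)$. Energy
estimates then have to be summed over $N^\theta$ such intervals. We identify a
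weight $\sigma$ that vanishes on this interaction and controls the symbols in
the energy estimates, both for solutions and for differences. A trilinear
estimate with the weight $\sigma^{1/2}$ makes the summation possible for
$s>\frac\theta2$. The two conditions meet at $\theta=\frac35$, $s=\frac3{10}$.
In the global argument, low frequencies of large amplitude require shorter time
intervals. We show that this affects only frequencies outside a certain cone,
and that these do not resonate with much higher ones.

Several of our tools are taken from earlier work. Frequency-dependent time
localization of Bourgain spaces goes back to \cite{KT,IKT}; see also \cite{MV}
for unconditional uniqueness by energy methods. Nonlinear Loomis--Whitney
inequalities (see \cite{BHT}) were applied to ZK by Kinoshita \cite{Kin}, from
whom we take the factorization \eqref{eq:det} and the idea of an almost
orthogonal decomposition near the zeros of its factor $F$. Kinoshita and Schippa
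\cite{KS} combined the two methods on $\T^2$, and Loomis--Whitney inequalities
for other measures appear in \cite{KSS}. Our difference estimate is related to
the low-frequency weight and the subtraction of the free evolution in \cite{CL}.

Apart from standard facts, the proofs rely on three published results: the
global existence of solutions in $C(\R,H^\infty)$ for data in $H^\infty$
\cite{MP} (we call these solutions \emph{smooth}), the $L^4$-estimate
\eqref{eq:L4NK}, and Duncan's inequality, stated as Theorem \ref{thm:Duncan}.

\section{Preliminaries}

\subsection{Notation}

Frequencies are written $\zeta=(\xi,q)\in\R\times\Z$, and $\R\times\Z$ carries
the product of Lebesgue measure and counting measure. A hat denotes the spatial
Fourier transform. The group $e^{-t\partial_x\Delta}$ has the symbol
$e^{it\phi}$, where $\phi(\zeta)=\xi|\zeta|^2$.

The letters $K,M,N$ denote numbers in $\{1,2,4,\dots\}$. The \emph{size} of
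$\zeta$ is the least such $N$ with $|\zeta|\le N$. We let $P_N$ be the sharp
projection onto frequencies of size $N$ and write $u_N=P_Nu$. We let $G$ be the
sharp projection onto the cone
\[
\Gcal=\{|q|\ge\tfrac32|\xi|\}.
\]
We fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on
$[4,\infty)$. We also put
\[
\kappa(x)=x^{1/2}+x^{3/4},\qquad\text{so that}\quad
\kappa(\lambda x)\le\lambda^{1/2}\kappa(x)\quad\text{for }0<\lambda\le1 .
\]
The number $\eps>0$ is always taken sufficiently small in terms of the other
exponents. In an exponent $C\eps$, the constant $C$ is absolute. Implicit
constants may depend on all exponents, but never on frequencies or time
intervals. The symbol $a+$ stands for an arbitrary number larger than $a$.

A \emph{triple} consists of three frequencies with $\zeta_1+\zeta_2+\zeta_3=0$,
and $\int_*$ denotes integration over triples. In Section \ref{sec:tri}, $N_j$
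is the size of $\zeta_j$, and $N=\max N_j$, $M=\min N_j$. We write $\xi_{\min}$,
$\xi_{\max}$, $\zeta_{\min}$ for $\min|\xi_j|$, $\max|\xi_j|$, $\min|\zeta_j|$.
In the coordinates $\alpha=\xi+q/\sqrt3$, $\beta=\xi-q/\sqrt3$ of Gr\"unrock and
Herr \cite{GH}, one has $\phi=\frac12(\alpha^3+\beta^3)$. With a triple we
associate
\begin{gather*}
\Omega=\sum_j\phi(\zeta_j),\qquad
\nu_j=3\xi_j^2+q_j^2=\tfrac32(\alpha_j^2+\beta_j^2),\qquad
V=\max_{i,j}|\nu_i-\nu_j|,\\
W=\alpha_1\beta_2-\alpha_2\beta_1,\qquad F=\sum_j\alpha_j\beta_j,\qquad
\sigma=\frac{|\Omega|}{N^2}+\frac{\min(V,|W|)}{N}.
\end{gather*}
The quantities $\Omega,V,|W|,F,\sigma$ are symmetric in the three frequencies.
Expanding both sides shows that
\begin{gather}
(\alpha_1^2-\alpha_3^2)(\beta_2^2-\beta_3^2)
-(\alpha_2^2-\alpha_3^2)(\beta_1^2-\beta_3^2)=-FW,\label{eq:det}\\
\Big(\sum_j\alpha_j^2\Big)\Big(\sum_j\beta_j^2\Big)=F^2+3W^2.\label{eq:Lagrange}
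\end{gather}

\subsection{Function spaces}

Let $J=[t_0,t_0+|J|]$ with $|J|\le1$. For a function $u$ on $J\times\RT$, put
$U(t')=e^{t\partial_x\Delta}u(t)$, where $t=t_0+|J|t'$. We define
\[
\norm{u}_{X^\pm(J)}^2=\int_0^1\norm{U(t')}_{L^2}^2\,dt'
+\int_0^1\!\!\int_0^1\frac{\norm{U(t')-U(t'')}_{L^2}^2}{|t'-t''|^{2\pm2\eps}}\,dt'\,dt''.
\]
This is the norm of $U$ in $H^{\frac12\pm\eps}((0,1),L^2)$. Bounded spatial
Fourier multipliers act boundedly on both spaces, and $X^+(J)$ embeds in $X^-(J)$
and in $L^\infty_JL^2$. For $J'\subset J$ and $n\ge1$, we have
\begin{gather}
\norm{u}_{X^+(J')}\les\norm{u}_{X^+(J)},\qquad
\norm{u}_{X^-(J')}\les(|J|/|J'|)^\eps\norm{u}_{X^-(J)},\label{eq:restrict}\\
\norm{u}_{X^+(J)}\les n^{\frac12+\eps}\sup_{J'\subset J,\ |J'|\le|J|/n}\norm{u}_{X^+(J')}.
\label{eq:glue0}
\end{gather}
The bounds \eqref{eq:restrict} follow from scaling and the embeddings
$H^{\frac12+\eps}\subset L^\infty$ and $H^{\frac12-\eps}\subset L^{1/\eps}$. For
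\eqref{eq:glue0}, cover the region $|t'-t''|\le\frac1{2n}$ by $O(n)$ squares of
side $\frac1n$. Each contributes at most $n^{2\eps}$ times the squared supremum,
and the remaining region contributes $O(n^{1+2\eps})\norm U_{L^2L^2}^2$.

The usual Duhamel estimate in Bourgain spaces \cite[Lemma 2.1]{GTV} gives, after
rescaling and duality,
\begin{equation}\label{eq:Duhamel0}
\norm u_{X^+(J)}\les\norm{u(t_0)}_{L^2}
+\sup_{\norm g_{X^-(J)}\le1}\Big|\int_J\int_\RT(\partial_tu+\partial_x\Delta u)\,g\Big|.
\end{equation}

Now let $|J|=1/L$. Extend $u$ by zero, and split the extension into pieces
$u^\Lambda$, $\Lambda\in\{L,2L,4L,\dots\}$, with modulation
$|\tau-\phi(\zeta)|\sim\Lambda$ (at most $L$ for $\Lambda=L$). Extension by zero
is bounded on $H^{\frac12-\eps}$, and therefore
\begin{equation}\label{eq:pieces}
\Lambda^{1/2}\norm{u^\Lambda}_{L^2_{txy}}\les(\Lambda/L)^\eps\norm u_{X^-(J)}.
\end{equation}
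Using a Sobolev extension of $U$ instead, we get the same bound with
$(\Lambda/L)^{-\eps}\norm u_{X^+(J)}$ on the right.

\section{Strichartz-type and trilinear estimates}\label{sec:tri}

Nowicki-Koth \cite[Theorem 1.1]{NK0} proved that, for $\eps>0$ and $b>\frac12$,
\begin{equation}\label{eq:L4NK}
\norm u_{L^4(\R\times\RT)}\les
\norm{\langle\zeta\rangle^\eps\langle\tau-\phi(\zeta)\rangle^b\mathcal F_{txy}u}_{L^2}.
\end{equation}
The loss of $\eps$ derivatives was removed in \cite{BHWY}, but it is harmless
here. Multiplication by $e^{it\tau_0}$ preserves the $L^4$-norm, so we may apply
\eqref{eq:L4NK} to each modulation strip of width one. If $u=P_Nu$ has
modulation at most $\Lambda\ge1$, this yields
\begin{equation}\label{eq:L4mod}
\norm u_{L^4}\les N^\eps\Lambda^{1/2}\norm u_{L^2}.
\end{equation}
Summing over $\Lambda$, we obtain for general $u$
\begin{equation}\label{eq:L4}
\norm{u_N}_{L^4(J\times\RT)}\les N^\eps\norm{u_N}_{X^+(J)}.
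\end{equation}

The trilinear estimates require two geometric lemmas.

\begin{lemma}\label{lem:geo}
There is $c_*>0$ such that every triple with $N\ge2$ has the following
properties.
\begin{enumerate}
\item[(a)] $V+|W|\sim N^2$ and $\xi_{\min}\les\sigma\les\zeta_{\min}$.
\item[(b)] If $V\ge c_*N^2$, then $\xi_{\max}\zeta_{\min}\les N\sigma$.
\item[(c)] If $V<c_*N^2$, then $M>c_*N$, and $|\xi_j(3\xi_j^2-q_j^2)|\gts N^3$
for some $j$. Moreover, $|\xi_i|\les\sigma$ whenever $\zeta_i\in\Gcal$.
\item[(d)] If $N_j\le c_*N$ and $\zeta_j\notin\Gcal$ for some $j$, then
$\sigma\les N^{-2}|\Omega|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bounds in (a) follow from $V\les N^2$, $|\Omega|\les N^2\zeta_{\min}$,
and $|W|\les N\zeta_{\min}$.

\Case{(i)}{$V<c_*N^2$} Consider first a nonzero triple in $(\R^2)^3$ with $V=0$.
The vectors $(\sqrt3\xi_j,q_j)$ then have equal lengths and mutual angles
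$\frac{2\pi}3$. Hence $W\ne0$ and $\zeta_{\min}\neq0$. The expression
$\xi(3\xi^2-q^2)$ vanishes only at polar angles in $\frac\pi4\Z$, and so at no
more than one of the three vectors. If one $\xi_k$ is zero, then the other two
frequencies satisfy $|\xi|=|q|\ne0$ and lie outside $\Gcal$.

By homogeneity and compactness, the following therefore holds for small $c_*$.
We have $|W|\sim N^2$, the first sentence of (c) is true, and $\zeta_i\in\Gcal$
forces $|\xi_k|\sim N$ for both $k\ne i$, so that $|\xi_i|\les\xi_{\min}$. Since
$\xi_{\max}\sim N$, two of the $|\xi_j|$ are comparable to $N$. The identity
\[
6\xi_1\xi_2\xi_3=\sum_j\xi_j(\nu_j-\nu_3)-\Omega,
\]
which is also used in \cite{NK}, now gives $N^2\xi_{\min}\les NV+|\Omega|\les
N^2\sigma$. This proves (c), and (a) in the present case.

\Case{(ii)}{$V\ge c_*N^2$} Here $|W|\les N\sigma$. Let $n=(n_\xi,n_q)$ be the
unit vector in the direction of the longest $\zeta_j$, and let
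$t_j=\zeta_j\cdot n$. Then $\zeta_j=t_jn+O(\sigma)$ and $\sum t_j=0$, and two of
the $|t_j|$ are comparable to $N$. From
$\Omega=3n_\xi t_1t_2t_3+O(N^2\sigma)$ we get $|n_\xi|\min|t_j|\les\sigma$.
Consequently $\xi_{\min}\les\sigma$ and
\[
\xi_{\max}\zeta_{\min}\les(N|n_\xi|+\sigma)(\min|t_j|+\sigma)\les N\sigma .
\]

\smallskip
It remains to prove (d), say for $j=3$. With $\lambda=q_3/\xi_3$, Taylor's
formula gives
\[
\Omega=-\xi_3(3\xi_1^2+2\lambda\xi_1q_1+q_1^2)+O(N|\zeta_3|^2).
\]
Since $|\lambda|<\frac32<\sqrt3$, the quadratic form is uniformly positive
definite, and $|\xi_3|\sim|\zeta_3|$. After decreasing $c_*$ if necessary, we
obtain $|\Omega|\gts N^2|\zeta_3|\gts N^2\sigma$.
\end{proof}

For $\{j,k,l\}=\{1,2,3\}$, parametrize triples by $\zeta_j$ and
$(\alpha',\beta')=(\alpha_k-\alpha_l,\beta_k-\beta_l)$. Then
\[
\Omega=\tfrac38(\alpha_j^3+\beta_j^3-\alpha_j\alpha'^2-\beta_j\beta'^2),\qquad
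F=\tfrac32\alpha_j\beta_j+\tfrac12\alpha'\beta' .
\]
Hence the Jacobian determinant of the map $\Phi_j$ that sends a triple in
$(\R^2)^3$ to $(\zeta_j,\Omega,F)$ is a nonzero constant multiple of
\[
Z_j=\alpha_j(\alpha_k-\alpha_l)^2-\beta_j(\beta_k-\beta_l)^2 .
\]

\begin{lemma}\label{lem:Jac}
There is $c_1\in(0,1)$ such that, if $N\ge2$, $|\Omega|\le c_1N^3$, and
$|F|\le c_1N^2$, then $|Z_j|\gts N^3$ for at least two indices $j$.
\end{lemma}

\begin{proof}
By compactness, it suffices to show that at most one $Z_j$ vanishes at a nonzero
real triple with $\Omega=F=0$. The vectors $(\alpha_j)$ and $(\beta_j)$ are then
orthogonal, and each has sum zero. So we can write
\[
\alpha_j=r\cos\omega_j,\qquad\beta_j=\rho\sin\omega_j,\qquad
\omega_j=\omega+\tfrac{2\pi}3j,
\]
with $(r,\rho)\in\R^2\setminus\{0\}$. Since
$\Omega=\frac38(r^3\cos3\omega-\rho^3\sin3\omega)$ vanishes, we have
$(r^3,\rho^3)=\lambda(\sin3\omega,\cos3\omega)$ with $\lambda\ne0$. It follows
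that
\[
Z_j=3\sin\omega_j\cos\omega_j\,(r^3\sin\omega_j-\rho^3\cos\omega_j)
=-\tfrac32\lambda\sin2\omega_j\cos4\omega_j .
\]
This vanishes only if $\omega_j\in\frac\pi8\Z$, which holds for at most one $j$.
\end{proof}

The next statement is a special case of the main theorem of Duncan \cite{Dun},
which builds on work of Zhang \cite{Zh} and Zorin-Kranich \cite{ZoK}. The
constant in that theorem depends only on dimensions, exponents, and degrees.

\begin{theorem}[Duncan]\label{thm:Duncan}
Let $\Sigma\subset\R^4$ be a relatively open subset of the zero set of a cubic
polynomial whose gradient does not vanish on $\Sigma$. Let
$\pi_1,\pi_2,\pi_3:\R^4\to\R^2$ be linear. For $z\in\Sigma$, let
$\mathrm{BL}(z)$ be the best constant in
\[
\int_{T_z\Sigma}\prod_{j=1}^3g_j\circ\pi_j\,d\mathcal H^3
\le\mathrm{BL}(z)\prod_{j=1}^3\norm{g_j}_{L^2(\R^2)},\qquad g_j\ge0 .
\]
Then, for all $g_j\ge0$ and with an absolute implicit constant,
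\[
\int_\Sigma\prod_{j=1}^3g_j(\pi_jz)\,\frac{d\mathcal H^3(z)}{\mathrm{BL}(z)}
\les\prod_{j=1}^3\norm{g_j}_{L^2(\R^2)}.
\]
\end{theorem}

\begin{cor}\label{cor:LW}
Let $\omega\in\R$, $L,D>0$, and $0\le g_j\in L^2(\R^2)$. With
$\zeta_3=-\zeta_1-\zeta_2$,
\[
\int_{\R^4}\one_{\{|\Omega-\omega|\le L,\ |FW|\ge D\}}\prod_{j=1}^3g_j(\zeta_j)\,d\zeta_1d\zeta_2
\les LD^{-1/2}\prod_{j=1}^3\norm{g_j}_{L^2(\R^2)}.
\]
\end{cor}

\begin{proof}
We work in the coordinates $(\alpha,\beta)$, and take $\pi_j=\zeta_j$ and
$\Sigma=\{\Omega=\omega',\ FW\ne0\}$. We have $\nabla\Omega=(n_1,n_2)$ with
$n_j=\nabla\phi(\zeta_j)-\nabla\phi(\zeta_3)$. By \eqref{eq:det},
$d:=|\det(n_1,n_2)|=\frac94|FW|$. At a fixed point of $\Sigma$, write
$g_j(z)=h_j(n_1\cdot z,n_2\cdot z)$, so that
$\norm{h_j}_{L^2}=d^{1/2}\norm{g_j}_{L^2}$. The integral over the tangent space
$\{n_1\cdot z_1+n_2\cdot z_2=0\}$ equals
\[
|\nabla\Omega|\,d^{-2}\int_{\R^3}h_1(x_1,x_1+x_2)\,h_2(x_3-x_1,-x_1)\,h_3(-x_3,-x_2)\,dx .
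\]
The classical Loomis--Whitney inequality gives
$\mathrm{BL}\le|\nabla\Omega|\,d^{-1/2}$. Now apply Theorem \ref{thm:Duncan},
integrate over $|\omega'-\omega|\le L$, and use the coarea formula.
\end{proof}

We return to $\R\times\Z$ and fix $N_1,N_2,N_3$. For a function $\mu\ge0$ on the
triples with these sizes, let $\Ncal(\mu)$ be the best constant in
\[
\int_*\mu\prod_jg_j(\zeta_j)\le\Ncal(\mu)\prod_j\norm{g_j}_{L^2(\R\times\Z)},\qquad g_j\ge0 .
\]
For a set $S$ of such triples, we write $\Ncal(S)=\Ncal(\one_S)$.

\begin{prop}\label{prop:static}
Let $\omega\in\R$, $L\ge1$, and $S_\omega=\{|\Omega-\omega|\le L\}$. Then
\begin{equation}\label{eq:static1}
\Ncal(S_\omega)\les N^{\eps-1}L\,\kappa(M/L).
\end{equation}
If $L\le M$, then also
\begin{equation}\label{eq:static2}
\Ncal\big(\min(V,|W|)^{1/2}\,\one_{S_\omega\cap\{|\Omega|\le c_1N^3\}}\big)
\les N^\eps(LM/N)^{1/2}.
\end{equation}
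\end{prop}

\begin{proof}
We start with three observations. First, by the Cauchy--Schwarz inequality,
$\Ncal(S)^2$ is at most the supremum of the measures of the sections of $S$ with
$\zeta_j$ fixed, for any choice of $j$. In particular $\Ncal(S)\les M$, and we
may assume $N\ge2$.

Second, partition the frequency plane into squares of side $k\ge1$, and call a
product of three such squares a \emph{box}. If $S\subset S_\omega$ lies in a box
and $V\gts V_0$ on $S$, then
\begin{equation}\label{eq:count}
\Ncal(S)^2\les kL/V_0 .
\end{equation}
This is the counting argument of \cite{MP}. On the part of $S$ where, say,
$V=|\nu_1-\nu_2|$, fix $\zeta_3$. There are $O(k)$ values of $q_1$. For each of
them, $\Omega$ is a polynomial in $\xi_1$ of degree at most two, with derivative
$\nu_1-\nu_2$. So $\xi_1$ ranges over a set of measure $O(L/V_0)$.

Third, call an index $j$ \emph{determining} for $S$ if any two triples of $S$
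whose $j$th entries lie in the same square are at distance $O(k)$. If two
indices are determining, then the Cauchy--Schwarz inequality in these two
indices gives
\begin{equation}\label{eq:orth}
\Ncal(S)\les\sup_{Q\text{ a box}}\Ncal(S\cap Q).
\end{equation}
When $k\gts M$, the two indices of largest size are always determining.

\smallskip
\emph{Proof of \eqref{eq:static1}.} Where $V\ge c_*N^2$, we use \eqref{eq:orth}
and \eqref{eq:count} with $k=M$ and obtain the bound $(ML)^{1/2}/N$.

Where $V<c_*N^2$, we have $M\sim N$. By Lemma \ref{lem:geo}(c), we may fix a
frequency $\zeta_j$ with $|\xi_j|\sim N$ and $|3\xi_j^2-q_j^2|\sim N^2$. We count
as in \cite{TT,NK0}. Write the other two frequencies as
$-\frac12\zeta_j\pm(x,y)$, where $y\in\frac12\Z$ and $|y|\les N$. Then
\[
\Omega=\tfrac34\phi(\zeta_j)-3\xi_j\Big[\Big(x+\frac{q_jy}{3\xi_j}\Big)^2+\lambda y^2\Big],
\qquad\lambda=\frac{3\xi_j^2-q_j^2}{9\xi_j^2},\qquad|\lambda|\sim1 .
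\]
On $S_\omega$, the bracket is within $O(\ell)$ of a number $\omega'$, where
$\ell=L/N$. For fixed $y$, the admissible $x$ form a set of measure
$\les\ell(\ell+|\omega'-\lambda y^2|)^{-1/2}$. Since
$|\omega'-\lambda y^2|\gts(|y|-|\omega'/\lambda|^{1/2})^2$, the sum over $y$ is
$\les\ell^{1/2}+\ell\log N$. This proves \eqref{eq:static1}.

\smallskip
\emph{Proof of \eqref{eq:static2}.} The region $V\le N^{-2}$ contributes
$O(M/N)$, which is acceptable. We divide the rest of
$S_\omega\cap\{|\Omega|\le c_1N^3\}$ into $O(\log^3N)$ sets $S$ on which
\[
V\sim V_0,\qquad \tfrac K2<\max(1,|F|/N)\le K,\qquad\tfrac p2<\max(1,|W|/N)\le p,
\]
with dyadic $K\les N$ and $p\les M$. Lemma \ref{lem:geo}(a) gives
$\min(V,|W|)\les V_0p/N$ on $S$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
\Ncal(S)^2\les\frac{LM}{pV_0}.
\end{equation}

Take $k=\min(K,M)$. We claim that $S$ may be assumed to lie in one box. If
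$K\ge c_1M$, this follows directly from \eqref{eq:orth}. Otherwise $k=K$, and
Lemma \ref{lem:Jac} applies at every point of $S$. After division of the
frequencies by $N$, the $\Phi_j$ are fixed polynomial maps on a bounded set. By
the inverse function theorem, each point of the rescaled set has a neighborhood
of fixed radius on which two of the $\Phi_j$ are uniformly bi-Lipschitz. Hence
$S$ splits into $O(1)$ pieces, on each of which
\[
\max_i|\zeta_i-\tilde\zeta_i|
\les|\zeta_j-\tilde\zeta_j|+\frac{|\Omega-\tilde\Omega|}{N^2}+\frac{|F-\tilde F|}{N}
\les|\zeta_j-\tilde\zeta_j|+K
\]
holds for two fixed indices $j$ and all pairs of triples. These two indices are
determining, and the claim follows from \eqref{eq:orth}.

\Case{(i)}{$K=1$ or $p=1$} Here $k\les M/p$, so \eqref{eq:count} gives
\eqref{eq:goal}.

\Case{(ii)}{$K,p\ge2$} Now $|F|\sim NK$ and $|W|\sim Np$ on $S$. We shall thicken
$\R\times\Z$ in a direction along which $\Omega$ varies slowly. Choose a base
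triple in $S$, labeled so that $V=|\nu_1-\nu_2|$ there. Let $e$ be the fixed
vector with $(\alpha,\beta)$-components
\[
e_\alpha=N^{-2}(\beta_2^2-\beta_1^2),\qquad e_\beta=N^{-2}(\alpha_1^2-\alpha_2^2),
\]
evaluated at the base triple. Then $|e|\les1$, and the $q$-component of $e$
satisfies $|e_q|\sim V_0/N^2$. Consider the derivative
$\partial_e\phi=\frac32(e_\alpha\alpha^2+e_\beta\beta^2)$. We claim that
\begin{equation}\label{eq:slow}
|\partial_e\phi(\zeta_i)-\partial_e\phi(\zeta_j)|\les KM\qquad(1\le i,j\le3)
\end{equation}
for all real triples within distance $O(k)$ of the base triple.

At the base triple, the difference is zero for $\{i,j\}=\{1,2\}$. For the other
pairs it equals $\frac32N^{-2}|FW|\les KM$, by \eqref{eq:det}. Put
$k'=\max(K,M)$. By \eqref{eq:Lagrange}, either all $\alpha_j$ or all $\beta_j$ of
the base triple are $O(k')$, and by symmetry we may assume the latter. Then
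$|e_\alpha|\les(k'/N)^2$, so $|\nabla\partial_e\phi|\les k'$ within distance
$O(k)$ of each base frequency. As $kk'=KM$, this proves \eqref{eq:slow}.

Set $h=c_2L/(KM)\le c_2$, where $c_2$ is a small absolute constant. The map
$(\zeta,t)\mapsto\zeta+te$ is injective on $(\R\times\Z)\times[-2h,2h]$ and has
Jacobian $|e_q|$. Define $\tilde g_j(\zeta+te)=g_j(\zeta)$ on its image, and
$\tilde g_j=0$ elsewhere. Then
\[
\norm{\tilde g_j}_{L^2(\R^2)}^2=4h|e_q|\,\norm{g_j}_{L^2(\R\times\Z)}^2 .
\]
Move a triple of $S$ to $(\zeta_j+t_je)_j$, where $|t_1|,|t_2|\le h$ and
$t_3=-t_1-t_2$. By \eqref{eq:slow}, $\Omega$ changes by $O(hKM)=O(L)$. The
quantities $F$ and $W$ change by $O(c_2N)$, so $|FW|\gts N^2Kp$ remains true.
Integrating in $t_1,t_2$ and applying Corollary \ref{cor:LW}, we find
\[
(h|e_q|)^2\int_*\one_S\prod_jg_j
\les L(N^2Kp)^{-1/2}(h|e_q|)^{3/2}\prod_j\norm{g_j}_{L^2}.
\]
Thus $\Ncal(S)^2\les L^2/(KphV_0)$, which is \eqref{eq:goal}.
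\end{proof}

We now convert these bounds into the space-time estimates used in the rest of
the paper.

\begin{prop}\label{prop:tri}
Let $L\ge1$, $|J|\le1/L$, and $f_j=P_{N_j}f_j$. Let $\mu$ be a measurable
function on triples. Then
\[
\Big|\int_J\int_*\mu\prod_{j=1}^3\hat f_j(t,\zeta_j)\,dt\Big|
\les N^{C\eps}\,\Theta\prod_{j=1}^3\norm{f_j}_{X^-(J)}
\]
in each of the following cases:
\begin{align}
|\mu|&\le1,&\Theta&=N^{-1}\kappa(M/L);\label{T1}\\
|\mu|&\le|\Omega|^{1/2},&\Theta&=1;\label{T2}\\
|\mu|&\le\sigma^{1/2},&\Theta&=N^{-1}(1+M/L)^{1/2};\label{T3}\\
|\mu|&\le|\xi_3|\,\one_{\{M\le c_*N\text{ or }\zeta_3\in\Gcal\}},
&\Theta&=(N_3/N)^{1/2}L^{-1/4}.\label{T4}
\end{align}
\end{prop}

\begin{proof}
Each $\Theta$ is nonincreasing in $L$, so we may assume $|J|=1/L$. Consider first
\eqref{T1}--\eqref{T3}. Decompose the $f_j$ as in \eqref{eq:pieces}, and let
$g_j(\lambda,\zeta)$ be the modulus of the space-time Fourier transform of
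$f_j^{\Lambda_j}$ at $\tau=\lambda+\phi(\zeta)$. We claim that
\begin{equation}\label{eq:block}
\int_*|\mu|\int_{\lambda_1+\lambda_2+\lambda_3=-\Omega}\prod_jg_j(\lambda_j,\zeta_j)
\les N^{2\eps}\Theta\prod_j\Lambda_j^{1/2}\norm{g_j}_{L^2}.
\end{equation}
In case \eqref{T2}, we have $|\Omega|\les\max\Lambda_j$. We place the factor with
the largest $\Lambda_j$ in $L^2$ and apply \eqref{eq:L4mod} to the other two.

For the other two cases, let $1\le L'\le L$ and cut the range of each $\lambda_j$
into $O(\Lambda_j/L')$ intervals of length $L'/2$. A choice of three intervals
confines $\Omega$ to a set $\{|\Omega-\omega|\le L'\}$. For such a choice, the
inner integral is at most $L'^{1/2}$ times the product of the $L^2_\lambda$-norms
over the three intervals. Summing by the Cauchy--Schwarz inequality, we bound the
left side of \eqref{eq:block} by a constant times
\[
\frac1{L'}\sup_\omega\Ncal\big(|\mu|\one_{\{|\Omega-\omega|\le L'\}}\big)
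\prod_j\Lambda_j^{1/2}\norm{g_j}_{L^2}.
\]
In case \eqref{T1}, take $L'=L$ and use \eqref{eq:static1}. In case \eqref{T3},
note that
\[
\sigma^{1/2}\les N^{-1}|\Omega|^{1/2}+N^{-1/2}\min(V,|W|)^{1/2}\one_{\{|\Omega|\le c_1N^3\}}.
\]
The first term has already been treated. For the second, take $L'=\min(L,M)$ and
use \eqref{eq:static2}. This proves \eqref{eq:block}.

In all three cases, $|\mu|\les N^{3/2}$ and $L^{-1}\le N\Theta$. The
Cauchy--Schwarz inequality therefore also bounds the left side of
\eqref{eq:block} by a constant times
\[
N^{5/2}\min_j\Lambda_j^{1/2}\prod_j\norm{g_j}_{L^2}
\le N^{7/2}\Theta\prod_j(L/\Lambda_j)^{1/3}\Lambda_j^{1/2}\norm{g_j}_{L^2}.
\]
The geometric mean of the two bounds, with weights $1-6\eps$ and $6\eps$,
contains the factor $\prod(L/\Lambda_j)^{2\eps}$. By \eqref{eq:pieces}, it can be
summed over the $\Lambda_j$.

If $M\le L^{1/2}$, then \eqref{T4} follows from \eqref{T1}. If $M>L^{1/2}$, then
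$M\ge2$ and $\zeta_{\min}\sim M$. Lemma \ref{lem:geo}(b),(c) gives
$|\xi_3|\les N\sigma/M$ on the support of $\mu$. Hence
$|\mu|\les(N_3N\sigma/M)^{1/2}$, and \eqref{T3} yields the constant
$(N_3/N)^{1/2}(M^{-1}+L^{-1})^{1/2}\les\Theta$.
\end{proof}

\section{Global well-posedness below $H^1$}

\subsection{Short-time norms: setup and general arguments}

Fix $I=[0,T]$ and a dyadic number $N_0$, and write $\bN=\max(N,N_0)$. All
implicit constants below are independent of $T$ and $N_0$. Note that
$K/N\le\bK/\bN$ for $K\le N$. For $0<\theta\le2$, define
\[
\norm u_{N,\theta}=\sup_J\norm{u_N}_{X^+(J)},\qquad
[f]_{N,\theta}=\sup_J\ \sup_{\norm g_{X^-(J)}\le1}\Big|\int_J\int_\RT f_N\,g\Big|,
\]
where $J\subset I$ ranges over the intervals with $|J|\le\bN^{-\theta}$. Both
quantities are nonincreasing in $\theta$, and
$[f]_{N,\theta}\le\bN^{-\theta}\norm{f_N}_{L^\infty_IL^2}$. From
\eqref{eq:Duhamel0} and \eqref{eq:glue0} we get
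\begin{align}
\norm u_{N,\theta}&\les\norm{u_N}_{L^\infty_IL^2}+[\partial_tu+\partial_x\Delta u]_{N,\theta},
\label{eq:Duhamel}\\
\norm u_{N,\theta}&\les\bN^{(\frac12+\eps)(\theta'-\theta)}\norm u_{N,\theta'}
\qquad(\theta\le\theta').\label{eq:glue}
\end{align}

Let $M\le N$. The function $P_K(f_Mg_N)$ vanishes unless
\begin{equation}\label{eq:cases}
K\sim N\qquad\text{or}\qquad K\le N\sim M .
\end{equation}
Cut an interval of length at most $\bK^{-\theta}$ into $O((\bN/\bK)^\theta)$
equal parts of length at most $\bN^{-\theta}$. Then \eqref{T1} and
\eqref{eq:restrict} give
\begin{equation}\label{eq:product}
[f_Mg_N]_{K,\theta}\les\frac{\bN^{C\eps}}N\Big(\frac\bN\bK\Big)^\theta
\kappa\Big(\frac{\min(K,M)}{\bN^\theta}\Big)\norm f_{M,\theta}\norm g_{N,\theta}.
\end{equation}

The following lemma assumes no space-time regularity of the solution. This is
the source of unconditional uniqueness.

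\begin{lemma}\label{lem:short}
Let $0<\theta\le1$, $0<\eta\le\theta/2$, and $R\ge1$. Let $u$ be a solution on
$I$, and suppose that for all $N$
\begin{equation}\label{eq:envelope}
\norm{u_N}_{L^\infty_IL^2}\le a_N,\qquad a_{2N}\le a_N\le Ra_{2N},\qquad
\kappa(N/\bN^\theta)\,a_N\le R\bN^{-\eta}.
\end{equation}
Then $\norm u_{N,\theta}\les a_N$ for all $N$, with a constant depending only on
$\theta,\eta,\eps,R$.
\end{lemma}

\begin{proof}
For $M\le N$, the hypothesis implies
\begin{equation}\label{eq:env2}
\kappa(M/\bN^\theta)\,a_M\le(\bar M/\bN)^{\theta/2}R\bar M^{-\eta}\le R\bN^{-\eta}.
\end{equation}
We prove $\norm u_{K,\vartheta}\les a_K$ for all $K$, decreasing $\vartheta$ from
$2$ to $\theta$ in $O(1/\eta)$ steps of length at most $\eta/8$. At each step it
suffices to show that
\begin{equation}\label{eq:step}
[\partial_x(u_Mu_N)]_{K,\vartheta}\les\bN^{-\eta/2}a_N\qquad(M\le N).
\end{equation}
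Indeed, the sum over $M\le N$ and $N\gts K$ is then $O(a_K)$, and
\eqref{eq:Duhamel} applies.

\Case{(i)}{$\vartheta=2$} By Bernstein's inequality and \eqref{eq:env2}, the left
side of \eqref{eq:step} is
\[
\les\bK^{-2}K\min(K,M)\,a_Ma_N\les\bK^{-2}K\min(K,M)(\bN/M)^{1/2}\,\bN^{-\eta}a_N .
\]
The factor in front of $\bN^{-\eta}a_N$ is bounded in both cases of
\eqref{eq:cases}. In the second case, this uses $\bN/N\le\bK/K$.

\Case{(ii)}{$\theta\le\vartheta<2$} The previous step and \eqref{eq:glue} give
$\norm u_{N,\vartheta}\les\bN^{\eta/8}a_N$. By \eqref{eq:product}, the left side
of \eqref{eq:step} is
\[
\les\bN^{C\eps+\eta/4}\,\Big\{\frac KN\Big(\frac\bN\bK\Big)^\vartheta
\kappa\Big(\frac{\min(K,M)}{\bN^\vartheta}\Big)\Big\}\,a_Ma_N .
\]
The expression in braces is $\les\kappa(M/\bN^\theta)$. This is clear for
$K\sim N$. For $K\le N\sim M$, it follows from
\[
(K/N)^{3/2}(\bN/\bK)^\vartheta\bN^{(\theta-\vartheta)/2}\le(\bN/\bK)^{(\vartheta+\theta-3)/2}\le1 .
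\]
Now \eqref{eq:env2} gives \eqref{eq:step}.
\end{proof}

We turn to energy estimates. For a real-valued $m\in C^1([0,\infty))$ of
polynomial growth, put
\[
E_m(u)=\langle m(-\Delta)u,u\rangle_{L^2},\qquad
m_N=\sup_{r\le N^2}\big(|m(r)|+r|m'(r)|\big).
\]
A smooth solution satisfies
\[
\frac d{dt}E_m(u)=-2\langle m(-\Delta)u,\partial_x(u^2)\rangle=\Tcal(u,u,u).
\]
Here $\Tcal$ is the symmetric trilinear form whose symbol is a constant multiple
of $\sum_j\xi_jm(r_j)$, with $r_j=|\zeta_j|^2$.

\begin{lemma}\label{lem:energy}
Let $0<\theta\le1$, $N>N_0$, $M\le N'\le N$, and $t\in I$. Then
$\Tcal(u_N,u_{N'},f_M)$ vanishes unless $N'\ge N/2$, and
\begin{multline*}
\Big|\int_0^t\Tcal(u_N,u_{N'},f_M)\,dt'\Big|\\
\les(1+T)\,m_NN^{C\eps-1}\big(N^\theta M^{1/2}+N^{\theta/2}M\big)
\norm u_{N,\theta}\norm u_{N',\theta}\norm f_{M,\theta}.
\end{multline*}
If $M\le c_*N$ and $Gf=0$, the term $N^{\theta/2}M$ can be omitted.
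\end{lemma}

\begin{proof}
We first show that $|\sum\xi_jm(r_j)|\les m_N\sigma$. For any labeling of the
triple,
\begin{equation}\label{eq:Omega}
\Omega=\xi_1(r_1-r_2)+\xi_3(r_3-r_2).
\end{equation}
If $\lambda$ is the difference quotient of $m$ between $r_1$ and $r_2$ (the
derivative if $r_1=r_2$), it follows that
\[
\sum_j\xi_jm(r_j)=\lambda\Omega+\xi_3\big(m(r_3)-m(r_2)-\lambda(r_3-r_2)\big).
\]
So it suffices to find a labeling with $r_1,r_2\sim N^2$ and $|\xi_3|\les\sigma$.

If the smallest $r_j$ is at least half the middle one, then all $r_j$ are
comparable to $N^2$. We choose $|\xi_3|=\xi_{\min}$ and use Lemma
\ref{lem:geo}(a). Otherwise, let $r_3$ be the smallest. Then \eqref{eq:Omega},
together with its version with $1$ and $2$ exchanged, gives
$|\xi_3|\les N^{-2}|\Omega|+\min(|\xi_1|,|\xi_2|)$. Again $|\xi_3|\les\sigma$ by
Lemma \ref{lem:geo}(a).

Now cut $[0,t]$ into $O((1+T)N^\theta)$ intervals of length at most
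$N^{-\theta}$, and apply \eqref{T3} with $\sigma\les M^{1/2}\sigma^{1/2}$. Under
the additional hypothesis, Lemma \ref{lem:geo}(d) gives
$\sigma\les M^{1/2}N^{-1}|\Omega|^{1/2}$, and we apply \eqref{T2} instead.
\end{proof}

\subsection{Unconditional LWP for $s>\frac3{10}$}

In this subsection we take
\[
\theta=\tfrac35,\qquad\eta=\min(s,\tfrac12)-\tfrac3{10}.
\]
Then $\kappa(N/\bN^\theta)N^{-s}\le2\bN^{-\eta}$. By Lemma \ref{lem:short}, every
solution with $\norm u_{L^\infty_IH^s}\le2R$ satisfies
\begin{equation}\label{eq:Hs}
\norm u_{N,\theta}\les N^{-s}.
\end{equation}
Here and below, constants may depend on $R$.

\begin{prop}\label{prop:apriori}
Let $s>\frac3{10}$ and $R\ge1$. There is $T=T(s,R)\in(0,1]$ such that every smooth
solution with $\norm{u_0}_{H^s}\le R$ satisfies, for all $t\in[0,T]$ and all
dyadic $K$,
\[
\norm{u(t)}_{H^s}\le2R,\qquad
\norm{P_{>2K}u(t)}_{H^s}^2\le\norm{P_{>K}u_0}_{H^s}^2+C(s,R)K^{-\eta/2}.
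\]
\end{prop}

\begin{proof}
Suppose that $\norm u_{L^\infty_IH^s}\le2R$ with $T\le1$, and that
$m_N\les N^{2s}$. For $M\le N$ we have
$N^{-1}(N^\theta M^{1/2}+N^{\theta/2}M)M^{-s}\les N^{-\eta}$. By \eqref{eq:Hs}
and Lemma \ref{lem:energy}, the triples whose largest size exceeds $N_0$ change
$E_m(u)$ by $O(N_0^{-\eta/2})$. By Bernstein's inequality, the other triples
change it by $O(TN_0^{2s+2})$.

Take $m(r)=(1+r)^s$, choose $N_0$ large, and then choose $T$ small. A continuity
argument gives the first bound. For the second, keep this $T$, and take $N_0=K$
and $m(r)=(1+r)^s(1-\chi(r/K^2))$. The triples with all sizes at most $N_0$ then
contribute nothing.
\end{proof}

\begin{prop}\label{prop:diff}
Let $\frac3{10}<s\le\frac12$ and $R\ge1$. If $T\le1$ is small enough in terms of
$s$ and $R$, then any two solutions $u,v\in C(I,H^s)$ of norm at most $2R$
satisfy
\[
\norm{u-v}_{L^\infty_IH^{-1/2}}\le2\norm{u(0)-v(0)}_{H^s}.
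\]
\end{prop}

\begin{proof}
Put $z=u+v$, $w=u-v$, $f=e^{-t\partial_x\Delta}w(0)$, and $d=\norm{w(0)}_{H^s}$.
Let $\Dcal$ be the multiplier with symbol $i\sgn(\xi)|\xi|^{1/2}$, and define
\[
\psi(t)=-\int_0^te^{-(t-t')\partial_x\Delta}\Dcal(zw)(t')\,dt',\qquad
\text{so that}\quad w=f+|D_x|^{1/2}\psi .
\]
The function $\psi$ is real-valued. Since $zw$ is bounded in $L^1$, we have
$|\hat\psi|\les|\xi|^{1/2}$. We use this where $|\xi|\le N^{-3/5}$, and
$\hat\psi=|\xi|^{-1/2}(\hat w-\hat f)$ elsewhere. This gives
$\norm{\psi_N}_{L^\infty_IL^2}\les N^{-1/10}+N^{-\eta}$. Hence
$\Psi=\norm\psi_{L^\infty_IL^2}$ is finite, and it suffices to prove $\Psi\le d$.

\smallskip
\emph{The short-time norms of $\psi$.} By \eqref{eq:Hs}, both
$\norm z_{N,\theta}$ and $\norm w_{N,\theta}$ are $O(N^{-s})$. Also,
$\norm f_{N,\theta}\les dN^{-s}$. Let $N=\max(N_1,N_2)$. In both cases of
\eqref{eq:cases}, the bounds \eqref{eq:product} and \eqref{eq:env2} yield
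\begin{align*}
[\Dcal(z_{N_1}w_{N_2})]_{K,\theta}
&\les\bN^{C\eps}N^{-1/2}\kappa(N_1/\bN^\theta)N_1^{-s}\norm w_{N_2,\theta}\\
&\les\bN^{C\eps-\eta}N_2^{-1/2}\norm w_{N_2,\theta}.
\end{align*}
In the second case we used $(K/N)(\bN/\bK)^\theta\le1$. By \eqref{eq:Duhamel},
\[
A:=\sup_K\norm\psi_{K,\theta}\les\Psi+N_0^{-\eta/2}\sup_NN^{-1/2}\norm w_{N,\theta}.
\]
In particular, $A$ is finite. The last supremum is $\les d+A$, so
$A\les\Psi+d$ for large $N_0$.

\smallskip
\emph{The energy estimate.} Let $m(r)=\chi(r/\lambda)$ with $\lambda\ge1$. Then
\begin{equation}\label{eq:psi}
\frac d{dt}E_m(\psi)=-2\big\langle m(-\Delta)\psi,\ \Dcal(z|D_x|^{1/2}\psi)+\Dcal(zf)\big\rangle .
\end{equation}
The corresponding frequency integrals converge absolutely, because $m$ has
compact support and $z,f,\psi,|D_x|^{1/2}\psi\in L^2$. Assign $\zeta_1$ to the
first $\psi$ and $\zeta_3$ to $z$, and let $N$ and $M$ be the largest and
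smallest sizes. The triples with $N\le N_0$ contribute $O(TN_0^2\Psi(\Psi+d))$ to
the time integral of \eqref{eq:psi}. From now on let $N>N_0$.

After symmetrization in $\zeta_1,\zeta_2$, the symbol of the first term is a
constant multiple of
\[
\mu=|\xi_1\xi_2|^{1/2}\big(\sgn(\xi_1)m(r_1)+\sgn(\xi_2)m(r_2)\big).
\]
We claim that $|\mu|\les(N_3\sigma)^{1/2}$, uniformly in $\lambda$.

\Case{(i)}{$\min(|\xi_1|,|\xi_2|)\le|\xi_3|$} Then
$|\xi_1\xi_2|\le2|\xi_3|\xi_{\min}\les N_3\sigma$.

\Case{(ii)}{$\min(|\xi_1|,|\xi_2|)>|\xi_3|$} Then $\xi_1\xi_2<0$ and
$|\xi_1|\sim|\xi_2|$. Since $|m|+r|m'|\les1$ and $\max(r_1,r_2)\sim N^2$, we have
$|m(r_1)-m(r_2)|\les N^{-2}|r_1-r_2|$. By \eqref{eq:Omega} and Lemma
\ref{lem:geo}(a),
\[
|\mu|\les N^{-2}|\Omega|+\xi_{\min}\les\sigma\les(N_3\sigma)^{1/2}.
\]

\smallskip
We apply \eqref{T3} on $O(N^\theta)$ time intervals. Each dyadic piece of the
first term then contributes
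\[
\les N^{\theta+C\eps-1}N^{(1-\theta)/2}N_3^{1/2-s}A^2\le N^{C\eps-\eta}A^2 .
\]
For the second term we use \eqref{T1}, \eqref{eq:env2}, and $N_2N_3\gts NM$. Each
dyadic piece contributes
\[
\les N^{\theta+C\eps-1/2}\kappa(M/N^\theta)(NM)^{-s}Ad\les N^{C\eps-\eta}Ad .
\]
We sum these bounds, use $\psi(0)=0$, and let $\lambda\to\infty$. The result is
\[
\Psi^2\les(N_0^{-\eta/2}+TN_0^2)(\Psi+d)^2 .
\]
Choosing $N_0$ large and then $T$ small, we get $\Psi\le\frac12(\Psi+d)$, that is,
$\Psi\le d$.
\end{proof}

\begin{cor}\label{cor:LWP}
Let $s>\frac3{10}$ and $R\ge1$. There is $T=T(s,R)>0$ such that \eqref{CP} has a
solution in $C([-T,T],H^s)$ whenever $\norm{u_0}_{H^s}\le R$, and this solution
depends continuously on $u_0\in H^s$. On any interval $I$, two solutions in
$C(I,H^s)$ that agree at one time are equal.
\end{cor}

\begin{proof}
By the symmetry $(t,x)\mapsto(-t,-x)$, we need only consider positive times.
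Uniqueness follows by repeated use of Proposition \ref{prop:diff}, with $s$
replaced by $\min(s,\frac12)$.

Let data in $H^\infty$, of $H^s$-norm at most $R$, converge to $u_0$ in $H^s$. By
Propositions \ref{prop:apriori} and \ref{prop:diff}, their solutions form a
Cauchy sequence in $C([0,T],H^{-1/2})$ and have uniformly small high-frequency
tails in $C([0,T],H^s)$. They therefore converge in $C([0,T],H^s)$. The limit is
a solution and inherits the bounds of Proposition \ref{prop:apriori}. The same
argument now applies to any convergent sequence of data in the ball, which proves
continuity.
\end{proof}

\subsection{GWP for $s>\frac3{10}$}

Fix $\frac3{10}<s<1$ and $0<\delta<\frac12(s-\frac3{10})$, and set
\[
\theta_1=1-s+\delta<\tfrac7{10},\qquad\theta=\min(\theta_1,\tfrac35),\qquad
a_N=\min(1,\bN^{1-s}/N).
\]
The sequence $a_N$ records the information that the mass and the modified energy
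will provide. Lemma \ref{lem:short} applies to it with the exponent $\theta_1$.
To reach $s\le\frac13$, we need the longer time intervals given by $\theta$.

\begin{lemma}\label{lem:cone}
Let $u$ be a solution on $I$ with $\norm{u_N}_{L^\infty_IL^2}\le Ra_N$ for all
$N$. Then, with constants depending on $R$,
\[
\norm u_{N,\theta_1}+\norm{Gu}_{N,\theta}\les a_N\quad\text{for all }N,\qquad
\norm u_{N,\theta}\les a_N\quad\text{for }N\ge c_*N_0 .
\]
\end{lemma}

\begin{proof}
We have $a_N\le(\bN^{1-s}/N)^b$ for $0\le b\le1$, and hence
$\kappa(N/\bN^{\theta_1})a_N\le\kappa(\bN^{-\delta})\le2\bN^{-\delta/2}$. Lemma
\ref{lem:short} gives $\norm u_{N,\theta_1}\les a_N$. We may therefore assume
$\theta=\frac35<\theta_1$. Then \eqref{eq:glue} gives
$\norm u_{N,\theta}\les\bN^{\frac1{20}+\eps}a_N$.

We repeat the derivation of \eqref{eq:product}, with \eqref{T4} in place of
\eqref{T1}. For $M\le N$, this yields
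\begin{equation}\label{eq:good}
\begin{aligned}
[G\partial_x(u_Mu_N)]_{K,\theta}
&\les\bN^{C\eps}\Big(\frac\bN\bK\Big)^{3/5}\Big(\frac KN\Big)^{1/2}
\bN^{-\frac3{20}}\,\bN^{\frac1{10}}a_Ma_N\\
&\les\bN^{C\eps-\frac1{20}}a_N .
\end{aligned}
\end{equation}
The last step uses $(\bN/\bK)^{1/10}a_M\les1$. This holds because $\bN\gg\bK$
forces $M\sim N>N_0$, and then $a_M\sim N^{-s}$. Summing \eqref{eq:good} and
applying \eqref{eq:Duhamel}, we obtain the bound for $Gu$.

By \eqref{T4}, the estimate \eqref{eq:good} also holds without $G$ if the
smallest of $K,M,N$ is at most $c_*$ times the largest. For the remaining terms
we use \eqref{eq:product}. Thus, for $\theta\le\vartheta\le\theta_1$,
\begin{equation}\label{eq:bad}
\norm u_{K,\vartheta}\les a_K+\bK^{C\eps}\kappa(K/\bK^\theta)
\max_{c_*K<N<K/c_*}\norm u_{N,\vartheta}^2 .
\end{equation}
Consider the following assertion: for every $\rho>0$, one has
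$\norm u_{K,\vartheta}\les_\rho a_K$ for all $K\ge\rho N_0$. It is true for
$\vartheta=\theta_1$. For $K\ge\rho N_0$, we have
\[
\kappa(K/\bK^\theta)a_K\les_\rho\bK^{\frac3{10}-s}\le\bK^{-\delta}.
\]
Suppose the assertion holds for some exponent in
$[\vartheta,\vartheta+\frac\delta4]$. Use it with $c_*\rho$ in place of $\rho$.
By \eqref{eq:glue}, the maximum in \eqref{eq:bad} is then
$\les_\rho\bK^{\delta/2}a_K^2$, so the assertion holds for $\vartheta$. After
finitely many steps we reach $\vartheta=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GWP}]
By Corollary \ref{cor:LWP} and time reversal, it suffices to bound the $H^s$-norm
of a smooth solution on $[0,T]$ in terms of $T$ and $\norm{u_0}_{H^s}$, and to
verify \eqref{eq:lowgrowth} for it. For $s=1$, such a bound follows from the
conservation laws and the Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\norm f_{L^3}^3\les\norm f_{L^2}^2\norm f_{H^1}.
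\end{equation}
For $s>1$, it is proved in Section \ref{sec:growth}, independently of the present
argument.

Let $\frac3{10}<s<1$ and $\norm{u_0}_{H^s}\le R$. Constants may depend on $R$. Put
$B=N_0^{1-s}$ and
\[
m(r)=\begin{cases}r,&r\le N_0^2,\\ N_0^2+\frac1s(B^2r^s-N_0^2),&r\ge N_0^2 .\end{cases}
\]
Then $m\in C^1$ and $m(r)\sim\min(r,B^2r^s)$. In particular,
$E_m(u_0)\le C_0B^2$ for some $C_0=C_0(s,R)\ge1$. Assume that
\begin{equation}\label{eq:boot}
E_m(u(t))\le3C_0B^2\qquad\text{on }I=[0,T'],\text{ where }T'\le T .
\end{equation}
Together with conservation of mass, this gives
$\norm{u_N}_{L^\infty_IL^2}\les a_N$. So Lemma \ref{lem:cone} applies.

Write $\ulo=P_{\le N_0}u$ and $\uhi=u-\ulo$, and define the modified energy
\[
\mathcal E=E_m(u)-\frac23\int\ulo^3 .
\]
By \eqref{eq:GN}, the cubic term is $O(B)$. We have
$\Tcal(\ulo,\ulo,\ulo)=-2\int\ulo^2\,\partial_x\Delta\ulo$ and
$\int\ulo^2\,\partial_xP_{\le N_0}(\ulo^2)=0$. The equation therefore gives
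\begin{equation}\label{eq:dE}
\frac{d\mathcal E}{dt}=\big(\Tcal(u,u,u)-\Tcal(\ulo,\ulo,\ulo)\big)
+2\int\ulo^2\,\partial_xP_{\le N_0}(u^2-\ulo^2).
\end{equation}

\Case{(i)}{The cubic terms} These consist of the pieces $\Tcal(u_N,u_{N'},u_M)$
with $N>N_0$, $N/2\le N'\le N$, and $M\le N'$. For such sizes,
\[
m_N\norm u_{N,\theta}\norm u_{N',\theta}\les B^2,\qquad
M^{1/2}a_M\le N^{\frac{1-s}2},\qquad Ma_M\le N^{1-s}.
\]
If $M>c_*N$, let $f=u$. Otherwise let $f=Gu$. In both cases
$\norm f_{M,\theta}\les a_M$. By Lemma \ref{lem:energy}, the time integral of
$\Tcal(u_N,u_{N'},f_M)$ is
\[
\les(1+T)B^2N^{C\eps-1}\big(N^{\theta+\frac{1-s}2}+N^{\frac\theta2+1-s}\big)
\les(1+T)B^2N^{C\eps+\frac{\theta+\delta}2-s}.
\]
There remains $f=(1-G)u$ with $M\le c_*N$. Here \eqref{eq:glue} gives
$\norm f_{M,\theta}\les N^{\frac{\theta_1-\theta}2+\eps}a_M$. The last assertion
of Lemma \ref{lem:energy} leads to the same bound as before:
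\[
(1+T)B^2N^{C\eps-1+\theta+\frac{\theta_1-\theta}2+\frac{1-s}2}
=(1+T)B^2N^{C\eps+\frac{\theta+\delta}2-s}.
\]
Since $\frac{\theta+\delta}2-s\le\delta-\gamma$, the sum of all these pieces is
$O((1+T)B^2N_0^{2\delta-\gamma})$.

\Case{(ii)}{The quartic term} By \eqref{eq:L4} and Lemma \ref{lem:cone},
\[
\norm{u_N}_{L^4(I\times\RT)}\les(1+T)^{1/4}\bN^{\theta_1/4}N^\eps a_N .
\]
Put $H=(1+T)^{1/4}N_0^{\theta_1/4+\eps}$. Since $\theta_1/4+\eps<s$, summation
over $N$ gives
\[
\norm{\ulo}_{L^4}\les H,\qquad\norm{\partial_x\ulo}_{L^4}\les BH,\qquad
\norm{\uhi}_{L^4}\les N_0^{-s}H .
\]
We integrate by parts in the last term of \eqref{eq:dE} and write
$u^2-\ulo^2=\uhi(2\ulo+\uhi)$. By H\"older's inequality, its time integral is
\[
\les BN_0^{-s}H^4=(1+T)B^2N_0^{\delta+4\eps-s}\le(1+T)B^2N_0^{2\delta-\gamma},
\]
where we used $\gamma\le s$.

\smallskip
Altogether, \eqref{eq:boot} implies
\[
E_m(u(t))\le C_0B^2+CB+C(1+T)N_0^{2\delta-\gamma}B^2\qquad\text{on }I .
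\]
Choose $N_0$ comparable to a large multiple of $(1+T)^{1/(\gamma-2\delta)}$. The
right side is then at most $2C_0B^2$. By continuity, \eqref{eq:boot} holds with
$T'=T$. Finally,
\[
\norm{u(t)}_{H^s}\le\norm{\ulo}_{L^2}^{1-s}\norm{\ulo}_{H^1}^s+\norm{\uhi}_{H^s}
\les B^s\les(1+T)^{\frac{s(1-s)}{\gamma-2\delta}}.
\]
As $\delta$ can be taken arbitrarily small, this proves \eqref{eq:lowgrowth}.
\end{proof}

\section{Polynomial growth bounds above $H^1$}\label{sec:growth}

A uniform $H^1$-bound allows us to take $\theta$ arbitrarily small in Lemma
\ref{lem:short}. Lemma \ref{lem:energy} then gains almost a full power of the
largest frequency.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By Corollary \ref{cor:LWP}, approximation, and time reversal, it suffices to
consider a smooth solution on $I=[0,T]$. The conservation laws and \eqref{eq:GN}
give $\norm{u(t)}_{H^1}\le R$, where $R$ depends only on $\norm{u_0}_{H^1}$. Let
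$0<\theta<\frac12$, and put
\[
Y=\norm u_{L^\infty_IH^s},\qquad a_N=\min(2RN^{-1},\,2^sYN^{-s}).
\]
Then \eqref{eq:envelope} holds with $\eta=\theta/2$ and with a constant that
depends only on $R$ and $s$. Hence $\norm u_{N,\theta}\les a_N$, with a constant
independent of $Y$.

We apply Lemma \ref{lem:energy} with $m(r)=(1+r)^s(1-\chi(r/N_0^2))$. Only
triples with largest size $N>N_0$ contribute. Since $m_Na_N^2\les Y^2$ and
$Ma_M\les1$, we get
\[
|E_m(u(t))-E_m(u_0)|\les(1+T)Y^2\sum_{N>N_0}N^{\theta+C\eps-1}\log N
\les(1+T)N_0^{2\theta-1}Y^2 .
\]
On the other hand, $0\le\norm{u(t)}_{H^s}^2-E_m(u(t))\les N_0^{2s-2}R^2$.
Therefore
\[
Y^2\le\norm{u_0}_{H^s}^2+CN_0^{2s-2}+C(1+T)N_0^{2\theta-1}Y^2 .
\]
Choose $N_0$ comparable to a large multiple of $(1+T)^{1/(1-2\theta)}$, so that
the last term is at most $\frac12Y^2$. Then
\[
Y\le2\norm{u_0}_{H^s}+C(1+T)^{\frac{s-1}{1-2\theta}},
\]
and the exponent is smaller than $\alpha$ when $\theta$ is small.
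\end{proof}

\end{document}
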